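\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\op}[1]{{\mathcal O}_{\mathbb{P}^{#1}}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\inhom}{{\mathcal H}{\it om}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\lten}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Existence of instanton sheaves on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which every polarized complex projective variety carries an instanton sheaf in the sense of Antonelli and Casnati. Every threefold carries one, and every smooth threefold carries an instanton bundle of rank 12, for any ample and globally generated polarization. In each dimension $n\ge4$ there is a smooth embedded variety with no instanton sheaf of any rank, defect or quantum number. The second result rests on the construction, in every dimension, of a smooth embedded variety on which no nonzero bounded complex of coherent sheaves has two consecutive acyclic twists. In particular, none of its subvarieties of dimension at least two supports an Ulrich sheaf.
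\end{abstract}

\maketitle

\section{Introduction}

An \emph{Ulrich sheaf} on an $n$-dimensional projective variety $X$ is a nonzero sheaf whose direct image under a finite linear projection $\pi:X\to\p n$ is trivial. Eisenbud, Schreyer and Weyman asked in 2003 whether every embedded variety has one \cite{ESW}. As a more flexible substitute, Antonelli and Casnati \cite{AC} defined instanton sheaves on an arbitrary polarized variety, extending earlier notions for projective spaces \cite{J} and Fano threefolds \cite{F,Ku}. A nonzero sheaf $E$ on $X$ is an \emph{ordinary instanton sheaf with quantum number $k$} if $\pi_*E$ is the cohomology of a monad
$$ 0\to\op n(-1)^{\oplus k}\longrightarrow\op n^{\oplus b}\longrightarrow\op n(1)^{\oplus k}\to0 . $$
The case $k=0$ is that of Ulrich sheaves. There is also a \emph{non-ordinary} version, recalled in Section \ref{lines}.

The question of Eisenbud, Schreyer and Weyman has recently been answered in the negative over $\mathbb C$, by Anghel for surfaces \cite{An1} and then by Lopez in higher dimension \cite{Lo}. This leaves the problem of whether every polarized variety carries at least an instanton sheaf. Existence is known on smooth curves and surfaces \cite{AC}, and on special varieties of higher dimension, such as scrolls over curves and many Fano threefolds \cite{AC,F,Ku}. In the other direction, Genc and Lopez \cite[Corollary 2]{GL} found, for each $k_0$, smooth varieties with no ordinary instanton bundle of quantum number $k\le k_0$. Their varieties depend on $k_0$. Their obstruction comes from a surface section, where instanton bundles do exist, so it cannot exclude all quantum numbers at once.

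We show that the answer changes between dimensions 3 and 4. Throughout, varieties are integral and defined over $\mathbb C$, and a \emph{polarization} is an ample and globally generated line bundle $\calo_X(1)$.

\begin{mthm}\label{mthm1} ~
\begin{itemize}
\item[(i)] Every polarized projective threefold $X$ carries torsion free ordinary instanton sheaves, as well as non-ordinary ones. If $X$ is smooth, then for each $r\ge3$ it carries $\mu$-semistable ordinary instanton bundles of rank $4r$ with arbitrarily large quantum number.
\item[(ii)] For each $n\ge4$ there is a smooth projective variety of dimension $n$, with a very ample polarization, which carries no instanton sheaf, ordinary or not.
\end{itemize}
\end{mthm}

For part (i) we start from a sheaf $G$ of rank 4 which is Ulrich on a general curve section. We then cancel the cohomology of $G(-2)$ by tensoring with the pullback of a bundle on $\p3$, obtained by smoothing an elementary transformation along disjoint rational curves.

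An ordinary instanton sheaf in dimension $n$ has $n-2$ consecutive twists that are \emph{acyclic}, that is, without any cohomology. Part (ii) will thus follow from the next statement, which also strengthens the counterexamples of \cite{An1,Lo}. For an object $F$ of the bounded derived category $\Db(X)$ of coherent sheaves, we write $h^*(F):=\sum_i\dim H^i(X,F)$.

\begin{mthm}\label{mthm2}
For each $n\ge2$ there is a smooth projective variety $X$ of dimension $n$, with a very ample polarization, such that for every $F\in\Db(X)$:
\begin{itemize}
\item[(i)] if $F$ and $F(1)$ are acyclic, then $F=0$;
\item[(ii)] $|\chi(F)-2\chi(F(1))+\chi(F(2))|\le h^*(F)+h^*(F(1))$.
\end{itemize}
In particular, no subvariety of $X$ of dimension at least two supports an Ulrich sheaf.
\end{mthm}

The last assertion is optimal, since every curve supports an Ulrich sheaf. Main Theorem \ref{mthm2} is proved in Section \ref{twists}, which is independent of Sections \ref{lines} and \ref{elem}.

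\section{Instanton sheaves and trivial lines}\label{lines}

Let $X$ be a polarized projective variety of dimension $n$. Following \cite[Definition 1.3]{AC}, a nonzero coherent sheaf $E$ on $X$ is an \emph{instanton sheaf} with defect $\delta\in\{0,1\}$ and quantum number $k$ if
\begin{itemize}
\item[(a)] $h^0(E(-1-t))=h^n(E(\delta-n+t))=0$ for $t\ge0$;
\item[(b)] $h^i(E(-i-1-t))=h^{n-i}(E(\delta-n+i+t))=0$ for $1\le i\le n-2$ and $t\ge0$;
\item[(c)] $\delta\, h^i(E(-i))=0$ for $2\le i\le n-2$;
\item[(d)] $h^1(E(-1))=h^{n-1}(E(\delta-n))=k$;
\item[(e)] $\delta\,\big(\chi(E)-(-1)^n\chi(E(-n))\big)=0$.
\end{itemize}
It is ordinary if $\delta=0$ and non-ordinary if $\delta=1$. By \cite[Theorem 1.4]{AC}, it suffices to check (a) and (b) for $t=0$. If $\pi$ is a finite surjective morphism compatible with the polarizations, then clearly $E$ is an instanton sheaf if and only if $\pi_*E$ is one.

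Let $W$ be a torsion free sheaf on $\p3$. We call a line $\ell$ \emph{trivial} for $W$ if $W$ is locally free along $\ell$ and $W|_\ell$ is a trivial bundle. Trivial lines form an open subset of the Grassmannian. The following criterion is standard.

\begin{lemma}\label{criterion}
Let $W\ne0$ be a torsion free sheaf on $\p3$ which has a trivial line and such that $W(-2)$ is acyclic. Then $W$ is a $\mu$-semistable ordinary instanton sheaf with quantum number $c_2(W)$, and $W\oplus W(-1)$ is a non-ordinary instanton sheaf.
\end{lemma}

\begin{proof}
Restriction to general lines shows that $W$ is $\mu$-semistable with $c_1(W)=0$. Hence $H^0(W(-1))=0$ and $H^3(W(-3))\simeq\Hom(W,\op3(-1))^\vee=0$. For a trivial line $\ell$, the Koszul sequence
$$ 0\to W(-3)\to W(-2)^{\oplus2}\to W(-1)\to W(-1)|_\ell\to0 $$
gives $H^i(W(-1))\simeq H^{i+1}(W(-3))$ for all $i$. Thus $W$ is an ordinary instanton sheaf, with $k=-\chi(W(-1))$. Since $\chi(W(-2))=0$, Riemann--Roch gives
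$$ \chi(W(t))=\rk(W)\,\chi(\op3(t))-c_2(W)(t+2), $$
so $k=c_2(W)$. Conditions (a)--(d) with $\delta=1$ for $W\oplus W(-1)$ follow from the vanishings and isomorphisms above. Condition (e) holds because $\chi(W(t))$ is an odd function of $t+2$.
\end{proof}

In the rest of this section $W$ is reflexive of rank $\rho>0$ and has a trivial line, and we put $M:=H^1(W(-2))$. We want to detect the elements of $M$ on rational curves. The first step is the injectivity of the Penrose transform, which we prove by the descent argument familiar from the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}.

\begin{lemma}\label{penrose}
A nonzero class $x\in M$ has nonzero restriction to a general line.
\end{lemma}

\begin{proof}
Let $0\to W(-2)\to W'\to\op3\to0$ be the extension given by $x$. It is locally split, so $W'$ is reflexive. Let $\mathcal U$ be the variety of trivial lines, and let $\Phi\subset\p3\times\mathcal U$ be the incidence variety, with first projection $a:\Phi\to\p3$. The spaces $H^1(W(-2)|_\ell)$ form a vector bundle on $\mathcal U$, and $x$ defines a section of it.

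Suppose that this section is zero. As $H^0(W(-2)|_\ell)=0$, the extension then splits uniquely on each $\ell\in\mathcal U$. By cohomology and base change, the splittings form a section $s$ of $a^*W'$ which lifts $1$. The derivative of $s$ along the fibres of $a$ is a section of $\Omega_{\Phi/\p3}\otimes a^*W(-2)$. On each fibre $\ell$ of $\Phi\to\mathcal U$ we have $\Omega_{\Phi/\p3}|_\ell\simeq\calo_\ell(1)^{\oplus2}$, so this bundle restricts to $\calo_\ell(-1)^{\oplus2\rho}$. Hence the derivative vanishes.

The morphism $a$ is smooth and its fibres are open subsets of $\p2$, so $s$ descends to the open set $a(\Phi)$. This set contains a line, so its complement has codimension at least 2. Therefore $s$ extends to a section of $W'$ on $\p3$ which lifts $1$, and $x=0$.
\end{proof}

For a trivial line $\ell$, evaluation identifies $W_\ell:=H^0(W|_\ell)$ with the fibre of $W$ at every point of $\ell$. By a \emph{chain} from $\ell$ to $\ell'$ we mean a finite sequence of trivial lines, starting with $\ell$ and ending with $\ell'$, in which consecutive lines meet in one point. A chain determines a transport isomorphism $W_\ell\to W_{\ell'}$. The chains from a trivial line $\ell_0$ to itself give a subgroup of $\mathrm{GL}(W_{\ell_0})$. We say that $W$ has \emph{irreducible holonomy} if, for some $\ell_0$, this subgroup acts irreducibly.

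If $\Gamma\subset\p3$ is a smooth rational curve of degree $e$, we denote by $L_\Gamma$ the line bundle of degree $2e-2$ on $\Gamma$. Thus $L_\Gamma(-2)\simeq\omega_\Gamma$.

\begin{proposition}\label{curves}
Assume that $W$ has irreducible holonomy. There are arbitrarily large integers $e$ such that a general smooth rational curve $\Gamma$ of degree $e$ has the following properties:
\begin{itemize}
\item[(i)] $W$ is locally free along $\Gamma$, and $W|_\Gamma$ is trivial;
\item[(ii)] for every nonzero $x\in M$, the map $H^0(L_\Gamma)\to H^1(W(-2)\otimes L_\Gamma)$ given by multiplication with $x$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f:T\to\p3$ be a stable map of genus 0. If $W$ is locally free along $f(T)$ and $f^*W$ is trivial, then
$$ H^1(f^*W(-2))=H^0(f^*W)\otimes H^1(f^*\op3(-2)). $$
Call $f$ \emph{good} if, in addition, the tensor $f^*x$ has rank $\rho$ for every nonzero $x\in M$.

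Being good is an open condition in families. Indeed, triviality is open because $H^1(\calo_T)=0$. Where it holds, the two factors above form vector bundles over the base. The pairs $(f,[x])$ for which the rank drops form a closed set, and its image in the base is closed because the space of lines in $M$ is projective.

We construct a good map. Let $\ell_0$ be a line at which the holonomy is irreducible. The trivial lines through a point of $\ell_0$ cover a dense open subset of $\p3$, so a general line is joined to $\ell_0$ by a chain. By Lemma \ref{penrose}, there are finitely many such lines $\lambda_i$ for which $M\to\bigoplus_iH^1(W(-2)|_{\lambda_i})$ is injective. Choose a generator of $H^1(\calo_{\lambda_i}(-2))$ and a chain from $\lambda_i$ to $\ell_0$. The restriction maps then become linear maps $v_i:M\to W_{\ell_0}$ with no common kernel. By Burnside's theorem, finitely many elements $\gamma_j$ of the holonomy group span $\operatorname{End}(W_{\ell_0})$. So for every $x\ne0$ the vectors $\gamma_jv_i(x)$ span $W_{\ell_0}$.

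For each pair $(i,j)$, follow the chosen chain from $\lambda_i$ to $\ell_0$ by a chain realizing $\gamma_j$. Take a separate copy of each line in this sequence, and glue consecutive copies over their point of intersection, skipping any line that is entered and left at the same point. Now take one more copy of $\ell_0$, the root. Attach the last component of each of these curves to the root, over pairwise distinct general points of $\ell_0$. We obtain a nodal tree $T$ and a stable map $f:T\to\p3$.

The bundle $f^*W$ is trivial, and restriction to the root identifies $H^0(f^*W)$ with $W_{\ell_0}$. Restriction to the first component of the branch $(i,j)$ is a linear form on $H^1(f^*\op3(-2))$, and its contraction with $f^*x$ is $\gamma_jv_i(x)$. Hence $f$ is good. Attaching further copies of $\ell_0$ makes its degree $e$ as large as we wish.

Every stable map of genus 0 to $\p3$ is a limit of maps from $\p1$, see \cite[Theorem 2]{FP}. The maps $\p1\to\p3$ of degree $e$ form an irreducible variety whose general point is an embedding. So a general smooth rational curve $\Gamma$ of degree $e$ is good. By Serre duality $H^0(L_\Gamma)$ is dual to $H^1(\op3(-2)|_\Gamma)$, and the map in (ii) is contraction with the tensor $x|_\Gamma$. It therefore has rank $\rho$.
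\end{proof}

\section{Elementary transformations along rational curves}\label{elem}

Kernels of epimorphisms from a rank 2 instanton bundle onto a line bundle of degree $2e-1$ on a rational curve of degree $e$ were deformed into vector bundles by Jardim, Markushevich and Tikhomirov \cite{JMaT}. Disjoint unions of rational curves were treated by Jardim, Maican and Tikhomirov \cite[Section 3]{JMT}. Those transformations leave the cohomology of the twist by $\op3(-2)$ unchanged. We use the same technique with the degree lowered by one, so that each curve removes part of that cohomology. The smoothing then requires rank at least 3.

\begin{proposition}\label{smoothing}
Let $\Gamma_1,\dots,\Gamma_a\subset\p3$ be disjoint smooth rational curves of degree $e$, let $r\ge3$, and let $I_0$ be the kernel of an epimorphism $\varphi:\op3^{\oplus r}\to\bigoplus_iL_{\Gamma_i}$. Then $I_0$ is a member of a flat family of sheaves over a smooth irreducible curve whose general member is locally free.
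\end{proposition}

\begin{proof}
Let $K_i$ be the kernel of $\calo_{\Gamma_i}^{\oplus r}\to L_{\Gamma_i}$. It is a sum of $r-1$ line bundles with nonpositive degrees adding up to $2-2e$. Near a point of $\Gamma_i=\{x=y=0\}$, the sheaf $I_0$ is isomorphic to $(x,y)\oplus\calo^{\oplus r-1}$, and it has a resolution
\begin{equation}\label{local}
0\to\calo\xrightarrow{(y,-x,0,\dots,0)}\calo^{\oplus2}\oplus\calo^{\oplus r-1}\to I_0\to0 .
\end{equation}
Hence $\inext^2(I_0,I_0)=0$ and $\inext^1(I_0,I_0)\simeq\inext^1(I_0,\op3)\otimes I_0$.

Let $N_i$ be the normal bundle of $\Gamma_i$; it is globally generated, of degree $4e-2$. The sheaf $\inext^1(I_0,\op3)$ is the sum of the line bundles
$$ P_i:=\inext^2(L_{\Gamma_i},\op3)\simeq\det N_i\otimes L_{\Gamma_i}^{-1}, $$
which have degree $2e$. Tensoring the sequence $0\to N_i^\vee\otimes L_{\Gamma_i}\to I_0|_{\Gamma_i}\to K_i\to0$ with $P_i$, we get
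\begin{equation}\label{ext1}
0\to\bigoplus_iN_i\to\inext^1(I_0,I_0)\to\bigoplus_iK_i\otimes P_i\to0 .
\end{equation}
The outer terms are globally generated bundles on rational curves, so all three terms have vanishing $H^1$. Since $I_0^{\vee\vee}=\op3^{\oplus r}$, we also have an exact sequence
$$ 0\to\inhom(I_0,I_0)\to\inhom(\op3^{\oplus r},\op3^{\oplus r})\to\bigoplus_iK_i^\vee\otimes L_{\Gamma_i}\to0 . $$
Its last term has vanishing $H^1$, so $H^2(\inhom(I_0,I_0))=0$. The local-to-global spectral sequence and (\ref{ext1}) now show that $\Ext^2(I_0,I_0)=0$, and that
$$ \Ext^1(I_0,I_0)\to\bigoplus_iH^0(K_i\otimes P_i) $$
is surjective. Each $K_i\otimes P_i$ is globally generated of rank $r-1\ge2$. We can thus choose $\xi\in\Ext^1(I_0,I_0)$ whose image vanishes at no point of $\bigcup_i\Gamma_i$.

Write $I_0=\mathcal P/\mathcal R$, where $\mathcal P$ is a sum of copies of a sufficiently negative line bundle. Then $\Ext^1(\mathcal R,I_0)\simeq\Ext^2(I_0,I_0)=0$, so the Quot scheme of $\mathcal P$ is smooth at this quotient. Its tangent space $\Hom(\mathcal R,I_0)$ surjects onto $\Ext^1(I_0,I_0)$. Hence there is a flat family $\mathbf I$ over a smooth pointed curve, with local parameter $t$, whose central member is $I_0$ and whose Kodaira--Spencer class is $\xi$.

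By flatness, (\ref{local}) lifts to a local resolution of $\mathbf I$, given by a vector
$$ (y+tg_1,\,-x+tg_2,\,tf_1,\dots,tf_{r-1}). $$
Up to sign, the restriction of $(f_1,\dots,f_{r-1})$ to $\Gamma_i\times\{0\}$ is the image of $\xi$ in $K_i\otimes P_i$. So some $f_j$ is a unit at the point considered, and near that point $\mathbf I$ is locally free wherever $t\ne0$. At the remaining points of $\p3\times\{0\}$ the sheaf $\mathbf I$ is locally free. Since $\p3$ is proper, the general member of the family is locally free.
\end{proof}

\begin{theorem}\label{tensor}
Let $W$ be a reflexive sheaf of rank $\rho$ on $\p3$ with irreducible holonomy. Assume that $H^i(W(-2))=0$ for $i\ne1$ and that $M=H^1(W(-2))\ne0$. Let $r\ge3$ be such that $\rho$ divides $r\dim M$. Then there are vector bundles $I$ of rank $r$ on $\p3$, with a trivial line and with arbitrarily large $c_2(I)$, such that $W\otimes I(-2)$ is acyclic.
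\end{theorem}

\begin{proof}
Put $a:=r\dim M/\rho$. Choose general, hence disjoint, curves $\Gamma_1,\dots,\Gamma_a$ of degree $e$ as in Proposition \ref{curves}, and let $Q:=\bigoplus_iL_{\Gamma_i}$. We have $W(-2)\otimes Q\simeq\bigoplus_i\omega_{\Gamma_i}^{\oplus\rho}$, and this sheaf has cohomology only in degree 1. Every $\varphi\in\Hom(\op3^{\oplus r},Q)$ induces a map
$$ \varphi_*:M^{\oplus r}\to H^1(W(-2)\otimes Q) $$
between vector spaces of the same dimension $a\rho$, depending linearly on $\varphi$.

Take $\varphi$ such that $\varphi_*$ has the largest possible rank, and suppose that $\varphi_*y=0$ for some $y\ne0$. Apply Proposition \ref{curves}(ii) to a nonzero component of $y$. It shows that the vectors $\psi_*y$, for $\psi\in\Hom(\op3^{\oplus r},Q)$, fill the whole target. Choose $\psi$ with $\psi_*y\notin\operatorname{im}\varphi_*$. Then $(\varphi+t\psi)_*$ has larger rank than $\varphi_*$ for general $t$, a contradiction. Hence $\varphi_*$ is bijective for general $\varphi$.

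A general $\varphi$ is also an epimorphism, because each $L_{\Gamma_i}$ is globally generated and $r\ge2$. Let $I_0$ be its kernel. As $W$ is locally free along the curves $\Gamma_i$, the sequence
$$ 0\to W\otimes I_0\to W^{\oplus r}\to W\otimes Q\to0 $$
is exact. Therefore $W\otimes I_0(-2)$ is acyclic.

Let $\mathbf I$ be the family given by Proposition \ref{smoothing}. At each point of $\p3\times\{0\}$, either $\mathbf I$ or the pullback of $W$ is locally free. Their tensor product is thus flat over a neighbourhood of $0$. By semicontinuity, $W\otimes I(-2)$ is acyclic for a general member $I$ of the family. A line disjoint from the $\Gamma_i$ is trivial for $I_0$, hence for a general $I$. Finally, $c_2(I)=ae$, and $e$ can be taken arbitrarily large.
\end{proof}

\section{Complexes with two consecutive acyclic twists}\label{twists}

We first show that on certain surfaces the rank of every complex is very small compared with its cohomology. We then carry this estimate to a variety that maps to such a surface in many ways.

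\subsection{Complexes on surfaces of positive signature}

Let $S$ be a smooth projective surface with a very ample divisor $B$, and let $p:S\to\p2$ be a finite morphism with $p^*\op2(1)=\calo_S(B)=:\calo_S(1)$. Let $\sigma:=K_S^2-8\chi(\calo_S)$ be the signature. We assume that $\sigma>0$ and $K_S\cdot B>0$, and set
\begin{equation}\label{epsilon}
s:=\frac{\sigma}{B^2},\qquad \tau:=\frac{K_S\cdot B}{2B^2},\qquad \varepsilon(S,B):=\frac1\tau+\frac{4\tau+8}{s}.
\end{equation}
For a nonzero torsion free sheaf $G$ on $S$, define
$$ \rho(G):=\rk p_*G,\qquad \zeta(G):=\frac{c_1(G)}{\rk G}-\frac{K_S}2,\qquad \nu(G):=\frac{\zeta(G)\cdot B}{B^2}. $$
Comparing the Hilbert polynomials of $G$ and $p_*G$ gives $\nu(G)=\mu(p_*G)+3/2$. With $r=\rk G$ and $\Delta(G)=2rc_2(G)-(r-1)c_1(G)^2$, Riemann--Roch reads
$$ \chi(G)=\frac r2\,\zeta(G)^2-\frac{\Delta(G)}{2r}-\frac{r\sigma}8 . $$
If $G$ is $\mu$-semistable, then $\Delta(G)\ge0$ by Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, and the Hodge index theorem yields
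\begin{equation}\label{bogomolov}
\chi(G)\le\rho(G)\Big(\frac{\nu(G)^2}2-\frac s8\Big).
\end{equation}
This is the inequality behind the obstruction of Beauville and Anghel to Ulrich bundles, see \cite{An1}. The idea of comparing the Harder--Narasimhan filtration of an unstable sheaf with a splitting type of its direct image is due to Anghel \cite{An2}. We need a version valid for all coherent sheaves.

\begin{lemma}\label{sheaf bound}
Let $G$ be a coherent sheaf on $S$, let $\ell\subset\p2$ be a general line, and put $\beta:=\frac12\big(h^*(p_*G|_\ell)+h^*(p_*G(1)|_\ell)\big)$. Then
$$ \rk p_*G\le\Big(\frac1\tau+\frac{4\tau}s\Big)\beta+\frac8s\,h^1(G). $$
\end{lemma}

\begin{proof}
Let $\overline G$ be the quotient of $G$ by its torsion. Let $G_i$ be the Harder--Narasimhan factors of $\overline G$, and put $\rho_i:=\rho(G_i)$ and $\nu_i:=\nu(G_i)$. Write $p_*\overline G|_\ell=\bigoplus_j\calo_\ell(a_j)$; this is a direct summand of $p_*G|_\ell$.

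We have $\sum_i\rho_i\nu_i=\sum_j(a_j+3/2)$. The degree of a subsheaf of rank $\rho'$ of $\bigoplus_j\calo_\ell(a_j)$ is at most the sum of the $\rho'$ largest $a_j$. Applying this to the term of the filtration formed by the factors with $\nu_i>0$, we find
$$ \sum_i\rho_i\max(\nu_i,0)\le\sum_j\max(a_j+3/2,0). $$
Since $|z|=2\max(z,0)-z$, it follows that
\begin{equation}\label{slopes}
\sum_i\rho_i|\nu_i|\le\sum_j|a_j+3/2|=\frac12\sum_j\big(|a_j+1|+|a_j+2|\big)\le\beta .
\end{equation}
In particular, the sum of the $\rho_i$ with $|\nu_i|>\tau$ is at most $\beta/\tau$.

Let $G'\subset G''\subset G$ be the inverse images of the terms of the filtration formed by the factors with $\nu_i>\tau$ and with $\nu_i\ge-\tau$, respectively. A factor with $\nu_i>\tau$ has slope greater than $K_S\cdot B$, so $H^2(G')=0$ by Serre duality. A factor with $\nu_i<-\tau$ has negative slope, so $H^0(G/G'')=0$. Hence $h^1(G''/G')\le h^1(G'')\le h^1(G)$. By (\ref{bogomolov}) and (\ref{slopes}),
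$$ -h^1(G)\le\chi(G''/G')\le\frac{\tau\beta}2-\frac s8\sum_{|\nu_i|\le\tau}\rho_i . $$
So the sum of the $\rho_i$ with $|\nu_i|\le\tau$ is at most $(4\tau\beta+8h^1(G))/s$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proposition}\label{complex bound}
For every $F\in\Db(S)$ and a general point $y\in\p2$,
$$ h^*(p_*F\lten\calo_y)\le\varepsilon(S,B)\sum_{t=-1}^1h^*(F(t)). $$
\end{proposition}

\begin{proof}
Let $G^j$ be the cohomology sheaves of $F$. The left hand side equals $\sum_j\rk p_*G^j$. On a surface, the terms $H^1(G^j)$ survive in the hypercohomology spectral sequence, so $\sum_jh^1(G^j)\le h^*(F)$.

For a general line $\ell$, the cohomology sheaves of $p_*F\lten\calo_\ell$ are the restrictions $p_*G^j|_\ell$. The hypercohomology spectral sequence on $\ell$ degenerates, so
$$ \sum_jh^*(p_*G^j(t)|_\ell)=h^*(p_*F(t)\lten\calo_\ell)\le h^*(F(t))+h^*(F(t-1)). $$
Use this for $t=0,1$, and add up the inequalities of Lemma \ref{sheaf bound} for the sheaves $G^j$.
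\end{proof}

\subsection{Hirzebruch's surfaces}

The following surfaces were constructed by Hirzebruch \cite{Hi}. Their relevance to Ulrich sheaves was discovered by Anghel, see \cite[Sections 3 and 7.2]{An1}.

\begin{lemma}\label{surfaces}
There are pairs $(S,B)$ as above with $\varepsilon(S,B)$ arbitrarily small.
\end{lemma}

\begin{proof}
Consider the six lines joining four general points of $\p2$ in pairs. Their equations embed $\p2$ linearly in $\p5$. For $m\ge4$, let $Y\subset\p5$ be the inverse image of this plane under $(z_i)\mapsto(z_i^m)$. It is an irreducible complete intersection of three hypersurfaces of degree $m$. Its singularities are $m^2$ points over each of the four triple points of the arrangement, each analytically a cone over the Fermat plane curve of degree $m$. Blowing them up gives a smooth surface $S$.

Let $A$ be the pullback of the hyperplane class, and let $R=R_1+\dots+R_4$, where $R_i$ is the exceptional divisor over the $i$-th triple point. Then
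$$ A^2=m^3,\qquad A\cdot R=0,\qquad R^2=-4m^3,\qquad K_S=(m-2)(3A-R). $$
The three coordinates belonging to the lines through the $i$-th triple point generate the ideal of the singular points above it. So they define a morphism $S\to\p2$, given by $A-R_i$, and these four morphisms embed $S$ in $Y\times(\p2)^4$. Hence $B:=A+\sum_i(A-R_i)=5A-R$ is very ample.

The surface $S$ is a $(\mathbb Z/m)^5$-cover of the plane blown up at the four triple points. It is branched, with index $m$, along the ten $(-1)$-curves. These curves meet in 15 points, three on each curve, and their complement has Euler number 2. Thus $c_2(S)=2m^5-10m^4+15m^3$. Since $\sigma=(K_S^2-2c_2(S))/3$, we obtain
$$ \sigma=\frac{(m^2-10)m^3}3,\qquad B^2=21m^3,\qquad K_S\cdot B=11(m-2)m^3 . $$
So $s=(m^2-10)/63$ and $\tau=11(m-2)/42$. By (\ref{epsilon}), $\varepsilon(S,B)\to0$ as $m\to\infty$.
\end{proof}

\subsection{Covers of a product of lines}

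Fix $n\ge2$. Let $Z:=(\p1)^n$, let $D_i$ be the pullback of a point from the $i$-th factor, and put $\calo_Z(1):=\calo_Z(nD_1+\dots+nD_n)$. For a complex $F$ on a polarized variety of dimension $n$, set
$$ \|F\|:=\sum_{t=0}^nh^*(F(t)). $$
We use a theorem of Orlov \cite[Theorem 4]{O}: on a smooth projective variety of dimension $n$ with $\calo(1)$ very ample, the smallest triangulated subcategory of $\Db$ which contains $\calo,\dots,\calo(n)$ and is closed under direct summands is $\Db$ itself. In particular, on such a variety $\|F\|=0$ implies $F=0$.

\begin{lemma}\label{norm}
For every $L\in\Db(Z)$ there is a constant $c(L)$ such that $h^*(F\lten L)\le c(L)\|F\|$ for all $F\in\Db(Z)$.
\end{lemma}

\begin{proof}
The objects $L$ admitting such a constant include $\calo_Z,\dots,\calo_Z(n)$, and they are closed under shifts, cones and direct summands.
\end{proof}

Let $(S,B)$ be a pair from Lemma \ref{surfaces}, and write $\varepsilon:=\varepsilon(S,B)$. For each of the $N=\binom n2$ pairs $i<j$, let $f_{ij}:Z\to\p2$ be the composition of the projection $\mathrm{pr}_{ij}:Z\to\p1\times\p1$, the double cover $\p1\times\p1\to\operatorname{Sym}^2\p1=\p2$, and a general automorphism of $\p2$. This morphism is flat, and $f_{ij}^*\op2(1)=\calo_Z(D_i+D_j)$.

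Form the fibre product of $(f_{ij}):Z\to(\p2)^N$ and $p^N:S^N\to(\p2)^N$. The group $\mathrm{PGL}_3^N$ acts transitively on $(\p2)^N$, so this fibre product is smooth of pure dimension $n$ by Kleiman's transversality theorem \cite{Kl}. Let $X\subset Z\times S^N$ be one of its connected components. It comes with a finite morphism $q:X\to Z$ and with morphisms $g_{ij}:X\to S$ such that $p\circ g_{ij}=f_{ij}\circ q$. The line bundle
$$ \calo_X(1):=q^*\calo_Z(1)\simeq\calo_X\Big(\sum_iq^*D_i+\sum_{i<j}g_{ij}^*B\Big) $$
is very ample, being the restriction of a very ample line bundle on $Z\times S^N$.

\begin{proposition}\label{recursion}
There is a constant $c>0$, depending only on $n$, such that for all $F\in\Db(X)$ and $2\le t\le n$,
\begin{gather*}
h^*(F(t))\le2h^*(F(t-1))+h^*(F(t-2))+c\,\varepsilon\|F\|,\\
|\chi(F(t))-2\chi(F(t-1))+\chi(F(t-2))|\le c\,\varepsilon\|F\|.
\end{gather*}
\end{proposition}

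\begin{proof}
Put $F':=q_*F$, so that $F'(t)$ and $F(t)$ have the same cohomology. Let $L$ be a line bundle on $Z$. We apply Proposition \ref{complex bound} to $\mathbf Rg_{ij*}(F\otimes q^*L)$, whose direct image on $\p2$ is $\mathbf Rf_{ij*}(F'\otimes L)$. A general fibre of $f_{ij}$ is the disjoint union of two fibres of $\mathrm{pr}_{ij}$. By the projection formula, a general fibre $\Lambda$ of $\mathrm{pr}_{ij}$ therefore satisfies
\begin{equation}\label{fibre}
h^*(F'\otimes L\lten\calo_\Lambda)\le\varepsilon\sum_{w=-1}^1h^*\big(F'\otimes L(wD_i+wD_j)\big).
\end{equation}

For a section $u$ of $\calo_Z(D)$, let $\calk(u)$ be the cone of $u:\calo_Z(-D)\to\calo_Z$. If $u=u'u''$ with $u'$ a section of $\calo_Z(D')$, the octahedral axiom gives a distinguished triangle
$$ \calk(u'')\otimes\calo_Z(-D')\to\calk(u)\to\calk(u'). $$
Choose two sections $u,v$ of $\calo_Z(1)$, each a product of $n^2$ general factors, of which $n$ are sections of $\calo_Z(D_i)$ for every $i$. The Koszul complex $\calk:=\calk(u)\otimes\calk(v)$ is then an iterated extension of $n^4$ complexes
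$$ \calo_Z\Big(-\sum_la_lD_l\Big)\otimes\calk(u')\otimes\calk(v'),\qquad 0\le a_l\le2n, $$
where $u'\in H^0(\calo_Z(D_i))$ is a factor of $u$ and $v'\in H^0(\calo_Z(D_j))$ is a factor of $v$. If $i=j$, then $u'$ and $v'$ have no common zero, and $\calk(u')\otimes\calk(v')$ is exact. If $i\ne j$, it is a resolution of $\calo_\Lambda$, where $\Lambda$ is a general fibre of the projection to the factors $i$ and $j$.

For $2\le t\le n$, the line bundles $L=\calo_Z(t)\otimes\calo_Z(-\sum_la_lD_l)$ which occur lie in a finite set depending only on $n$. Given $F$, we may choose $u$ and $v$ so that (\ref{fibre}) holds for all of these $L$ and all the fibres involved. Bounding the right hand side of (\ref{fibre}) by Lemma \ref{norm}, we obtain
$$ h^*(F'(t)\otimes\calk)\le c\,\varepsilon\|F\|\qquad(2\le t\le n). $$
Here $c$ depends only on $n$, and not on $S$, because Lemma \ref{norm} is applied on $Z$. Both inequalities follow, since the terms of $\calk$ are $\calo_Z(-2)$, $\calo_Z(-1)^{\oplus2}$ and $\calo_Z$.
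\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm2}]
By Lemma \ref{surfaces}, we can choose $(S,B)$ with $4^{n+1}c\,\varepsilon\le1/2$. Let $X$ be the corresponding variety. Given $F\in\Db(X)$, put $b:=h^*(F)+h^*(F(1))$ and $\eta:=c\,\varepsilon\|F\|$. The first inequality of Proposition \ref{recursion} gives, by induction, $h^*(F(t))\le4^t(b+\eta)$ for $0\le t\le n$. Hence $\|F\|\le4^{n+1}(b+\eta)$, so $\eta\le(b+\eta)/2$, that is, $\eta\le b$.

If $b=0$, then $\|F\|=0$ and $F=0$, which is (i). The second inequality of Proposition \ref{recursion} for $t=2$ gives (ii). Finally, an Ulrich sheaf $E$ on a subvariety of dimension at least two would be a nonzero sheaf on $X$ with $E(-2)$ and $E(-1)$ acyclic, contrary to (i).
\end{proof}

\section{Existence in dimension 3}\label{existence}

We turn to the first part of Main Theorem \ref{mthm1}. The direct image of an instanton sheaf under normalization is an instanton sheaf, so we may assume that the polarized threefold $X$ is normal. Fix a finite morphism $\pi:X\to\p3$ with $\pi^*\op3(1)=\calo_X(1)$. Let $d$ be its degree, put $\rho:=4d$, and let $\omega_X$ be the canonical sheaf, which is reflexive of rank 1.

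Sheaves that are Ulrich on a general curve section were introduced, and constructed on normal arithmetically Cohen--Macaulay varieties, by Kulkarni, Mustopa and Shipman \cite{KMS}. To apply Theorem \ref{tensor}, we need such a sheaf on an arbitrary $X$, with control of its holonomy and its cohomology.

\begin{proposition}\label{start}
There is a reflexive sheaf $G$ of rank 4 on $X$, locally free on the smooth locus, such that $W:=\pi_*G$ is reflexive and:
\begin{itemize}
\item[(i)] $W$ has a trivial line and irreducible holonomy;
\item[(ii)] $H^i(W(-2))=0$ for $i\ne1$, and $H^1(W(-2))\ne0$;
\item[(iii)] if $X$ is smooth, then $\rho$ divides $h^1(W(-2))$.
\end{itemize}
\end{proposition}

\begin{proof}
We first prescribe $G$ on a nodal curve, and then extend it to $X$.

\medskip\noindent\emph{Step 1. A bundle on a nodal curve.}
By Bertini's theorem, for $\ell$ in a dense open set of lines, $C_\ell:=\pi^{-1}(\ell)$ is a smooth irreducible curve in the smooth locus of $X$, with canonical bundle $\omega_X(2)|_{C_\ell}$. Let $g$ be its genus. Choose an acyclic line bundle $\theta$ on $C_\ell$, that is, a general one of degree $g-1$, and put
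$$ U_\ell:=\big(\theta\oplus(\omega_{C_\ell}\otimes\theta^{-1})\big)^{\oplus2}\otimes\calo_X(1). $$
Then $U_\ell(-1)$ is acyclic, so $\pi_*U_\ell$ is trivial. Moreover $\det U_\ell\simeq\omega_X^{\otimes2}(8)|_{C_\ell}$. A nonzero section of $U_\ell$ vanishes in at most $e_0:=g-1+d$ points.

Fix such a line $\ell_0$ and an integer $N\ge e_0+\rho^2$. For $j=1,\dots,N$, choose two general lines $\ell_j,\ell_j'$ in a general plane through $\ell_0$. The union $\Sigma$ of these $2N+1$ lines is a nodal curve made of $N$ triangles with common side $\ell_0$, and $\pi$ is \'etale over its nodes. Thus $C:=\pi^{-1}(\Sigma)$ is a nodal curve in the smooth locus of $X$. Glue the bundles $U_\ell$ at the nodes of $C$, by isomorphisms compatible with the above identifications of their determinants. The result is a bundle $U$ of rank 4 on $C$ with
\begin{equation}\label{det}
\det U\simeq\omega_X^{\otimes2}(8)|_C .
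\end{equation}

\medskip\noindent\emph{Step 2. Choice of the gluing.}
Let $V:=H^0(U_{\ell_0})$ and $p_j:=\ell_0\cap\ell_j$. Evaluation identifies $V$ with the sum of the fibres $U_x$ of $U_{\ell_0}$ at the points $x\in\pi^{-1}(p_j)$. So the group
$$ \mathcal G_j:=\prod_{x\in\pi^{-1}(p_j)}\mathrm{SL}(U_x) $$
acts on $V$. Let $\gamma_j\in\mathrm{GL}(V)$ be the transport of $\pi_*U$ along the chain $(\ell_0,\ell_j,\ell_j',\ell_0)$. If, for every $j$, we modify the gluing over $p_j$ by an element $g_j\in\mathcal G_j$, then (\ref{det}) is preserved and $\gamma_j$ becomes $\gamma_jg_j$. We claim that, for general $(g_j)$, the operators $\gamma_jg_j$ have no common invariant subspace $V'$ with $0\ne V'\ne V$.

Fix such a subspace $V'$. The condition $\gamma_jg_jV'=V'$ defines a proper closed subset of $\mathcal G_j$, unless $V'$ is $\mathcal G_j$-invariant. The $U_x$ are pairwise nonisomorphic irreducible representations of $\mathcal G_j$. So if $V'$ is $\mathcal G_j$-invariant, it is the sum of some, but not all, of the $U_x$, and every section in $V'$ vanishes at some point over $p_j$. This can happen for at most $e_0$ indices $j$. Hence the tuples $(g_j)$ for which $V'$ is invariant under all the $\gamma_jg_j$ have codimension at least $N-e_0\ge\rho^2$ in $\prod_j\mathcal G_j$. The Grassmannians of $V$ have dimension less than $\rho^2$, which proves the claim. We fix a gluing with this property.

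\medskip\noindent\emph{Step 3. Extension to $X$.}
For $b\gg0$, put
$$ \cala:=\calo_X(b+2)^{\oplus3}\oplus\omega_X(b+2)^{\oplus2}. $$
The bundle $U^\vee\otimes\cala|_C$ is globally generated, and $5\times4$ matrices drop rank in codimension 2. So a general map $U\to\cala|_C$ embeds $U$ as a subbundle. By (\ref{det}), we obtain an exact sequence
$$ 0\to U\to\cala|_C\stackrel{\alpha_C}{\longrightarrow}\calo_C(5b+2)\to0 . $$
Let $\mathcal H:=\inhom(\cala,\calo_X(5b+2))=\calo_X(4b)^{\oplus3}\oplus\omega_X^\vee(4b)^{\oplus2}$. For $b\gg0$, the sheaf $\mathcal I_C\otimes\mathcal H$ is globally generated and has vanishing $H^1$. Thus $\alpha_C$ lifts to $X$; let $\alpha$ be a general lift.

On the smooth locus of $X$ minus $C$, the section $\alpha$ of $\mathcal H$ has no zero, because $\mathcal H$ has rank $5>3$. On the singular locus, which has dimension at most 1 and misses $C$, its first three components have no common zero. So $\alpha$ is surjective everywhere, and we define $G$ by
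\begin{equation}\label{G}
0\to G\to\cala\stackrel{\alpha}{\longrightarrow}\calo_X(5b+2)\to0 .
\end{equation}
This sequence is locally split. Hence $G$ is reflexive, it is locally free on the smooth locus, and $G|_C\simeq U$. As $\pi$ is finite, $W=\pi_*G$ is reflexive. It is locally free along $\Sigma$, and $W|_\Sigma\simeq\pi_*U$. Steps 1 and 2 now give (i).

\medskip\noindent\emph{Step 4. Cohomology.}
We have $H^0(W(-2))=0$, because $W$ is trivial on a general line. For $b\gg0$, Serre vanishing and (\ref{G}) give $H^2(W(-2))=H^3(W(-2))=0$ and
$$ h^1(W(-2))=\chi(\calo_X(5b))-3\chi(\calo_X(b))-2\chi(\omega_X(b)). $$
The right hand side is a polynomial in $b$ with coefficients in $\frac16\mathbb Z$ and leading term $20db^3$. This proves (ii). If $X$ is smooth, its constant term $-2\chi(\calo_X)-2\chi(\omega_X)$ is zero by Serre duality. Taking $b$ divisible by $6\rho$ gives (iii).
\end{proof}

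Let $G$ and $W$ be as in Proposition \ref{start}. If $X$ is smooth, take any $r\ge3$; otherwise take $r=\rho$. Let $I$ be a bundle of rank $r$ given by Theorem \ref{tensor}, and put
$$ E:=G\otimes\pi^*I . $$
This is a reflexive sheaf of rank $4r$, and it is locally free if $X$ is smooth. Its direct image $\pi_*E=W\otimes I$ is trivial on a general line, and $\pi_*E(-2)$ is acyclic. By Lemma \ref{criterion}, $E$ is an ordinary instanton sheaf and $E\oplus E(-1)$ is a non-ordinary one. The quantum number of $E$ is $r\,c_2(W)+\rho\,c_2(I)$, which can be made arbitrarily large.

Finally, let $X$ be smooth. The slope of the direct image of a torsion free sheaf is an increasing affine function of the slope of that sheaf. Since $\pi_*E$ is $\mu$-semistable, so is $E$. This proves Main Theorem \ref{mthm1}(i).

\begin{remark}\rm
It follows that ordinary instanton sheaves exist on all polarized surfaces, singular or not. Indeed, a surface $S$ with section ring $R$ is the divisor $z=0$ in the threefold $\operatorname{Proj}R[z]$. A torsion free ordinary instanton sheaf $E$ on this threefold satisfies $H^i(E(-1)|_S)\simeq H^i(E(-1))$ and $H^i(E(-2)|_S)\simeq H^{i+1}(E(-3))$, so $E|_S$ is an ordinary instanton sheaf. Note also that, although rank 12 suffices for all smooth threefolds, no bound on the quantum number does, by \cite[Corollary 2]{GL}.
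\end{remark}

\section{Nonexistence in dimension at least 4}

It remains to prove the second part of Main Theorem \ref{mthm1}. Let $n\ge4$, let $X$ be the variety of Main Theorem \ref{mthm2}, and suppose that $E$ is an instanton sheaf on $X$ with defect $\delta$ and quantum number $k$.

Conditions (b) and (c) of Section \ref{lines} give $H^i(E(t))=0$ for $2\le i\le n-2$ and all $t$. By (a) and (b), the groups $H^0(E(t))$ and $H^1(E(t))$ vanish for $t\le-2$, while $H^{n-1}(E(t))$ and $H^n(E(t))$ vanish for $t\ge\delta+1-n$. Therefore
\begin{equation}\label{range}
E(t)\ \text{ is acyclic for }\ \delta+1-n\le t\le-2 .
\end{equation}
We apply Main Theorem \ref{mthm2} to $F:=E(-3)$. There are two cases.

\medskip\noindent{\bf Case $n-\delta\ge4$.}
By (\ref{range}), both $F$ and $F(1)$ are acyclic. Hence $F=0$.

\medskip\noindent{\bf Case $n=4$, $\delta=1$.}
By (\ref{range}), $F(1)$ is acyclic. By (a), (b) and (d), the cohomology of $F$ is concentrated in degree 3, that of $F(2)$ is concentrated in degree 1, and both have dimension $k$. Thus $\chi(F)=\chi(F(2))=-k$ and $h^*(F)=k$. Main Theorem \ref{mthm2}(ii) now reads $2k\le k$. So $k=0$, the sheaf $F$ is acyclic too, and again $F=0$.

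\medskip

In both cases we contradict $E\ne0$. This proves Main Theorem \ref{mthm1}(ii).

\end{document}
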